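\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Higher order corrections: a short proof]{A short proof of the higher order corrections for anisotropic bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duminil-Copin, van Enter and Hulshof found the first three terms of the critical probability of bootstrap percolation on $[L]^2$ with the $(1,2)$-neighbourhood and threshold $3$. We give a short, self-contained proof of their theorem. The difficult direction becomes a union bound over chains of nested rectangles, and needs neither hierarchies, nor the BK inequality, nor a variational principle. The same argument gives the fourth and fifth terms, with an error of $O(1/\log L)$.
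\end{abstract}

\maketitle

{\small
\noindent\emph{MSC 2020.} 60K35, 82B43.

\noindent\emph{Key words and phrases.} Bootstrap percolation, anisotropy, metastability, sharp threshold.}

\section{Introduction}

\subsection{Background and statement of the main result}

In bootstrap percolation, introduced by Chalupa, Leath and Reich \cite{CLR}, an infection spreads from a random initial set by a deterministic local rule. We consider the \emph{anisotropic model} on $\ZZ^2$, in which the neighbours of a site $z$ are the elements of $z+\cN$, where
\[
\cN:=\{(\pm1,0),\,(\pm2,0),\,(0,\pm1)\}.
\]
At each time step, every site with at least three infected neighbours becomes infected, and it stays so forever. Write $\langle B\rangle$ for the set eventually infected when the process starts from $B$. Under $\Pp$, the random set $\cS$ contains each site independently with probability $p$. A rectangle $R$ is \emph{internally filled} if $R\subset\langle\cS\cap R\rangle$, and the \emph{critical probability} of $[L]^2=\{1,\dots,L\}^2$ is
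\[
p_c(L):=\inf\big\{p>0:\Pp\big([L]^2\text{ is internally filled}\big)\ge 1/2\big\}.
\]
Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Duminil-Copin, van Enter and Hulshof \cite{DEH}]\label{thm:pc}
As $L\to\infty$,
\[
p_c(L)=\frac{\log\log L}{12\log L}\Big(\log\log L-4\log\log\log L+2\log\frac{9\e}{2}+o(1)\Big).
\]
\end{thm}

The proof yields two further terms. Multiplying out the square below recovers Theorem~\ref{thm:pc}.

\begin{thm}\label{thm:five}
Let $\Lambda:=\log\log L$ and $\beta:=\log\frac{9\e}{2}$. As $L\to\infty$,
\[
p_c(L)=\frac{(\Lambda-2\log\Lambda+\beta)^2+8\log\Lambda+O(1)}{12\log L}.
\]
\end{thm}

The model goes back to Gravner and Griffeath \cite{GG}. Van Enter and Hulshof \cite{EH} found the order of magnitude of $p_c(L)$, and Duminil-Copin and van Enter \cite{DE} found its leading term. To our knowledge, the only previous proof of Theorem~\ref{thm:pc} is the original one. Like \cite{DE}, it rests on the hierarchies that Holroyd \cite{Hol} introduced for the two-neighbour model.

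More recently, Hartarsky and Teixeira \cite{HT} bypassed hierarchies for the two-neighbour and Frob\"ose models by a reduction to local models. Hartarsky, Maura and Teixeira \cite{HMT} extended that approach to the modified model, reproving Holroyd's bound with hierarchies of a new kind. These works concern isotropic rules, and we do not use them.

\subsection{The probability of a critical droplet}

The square fills once it contains a \emph{critical droplet}, an infected region large enough to keep growing. The next theorem determines the density of such droplets, and takes the place of \cite[Theorem~1.3]{DEH}. Put
\[
a:=\log\frac{3\e}{8p},\qquad \Phi:=\frac{a^2}{6p},\qquad m:=\lceil p^{-3}\rceil .
\]

\begin{thm}\label{thm:drop}
There is a constant $C>0$ such that, for all sufficiently small $p$,
\begin{enumerate}
\item[(a)] $\Pp\big([2]\times[m]\subset\langle\cS\cap[m^2]^2\rangle\big)\ge \e^{-\Phi-C/p}$;
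\item[(b)] $\Pp\big([L]^2\text{ is internally filled}\big)\le L^2\,\e^{-\Phi+C/p}$ for every $L\ge p^{-2}$.
\end{enumerate}
\end{thm}

The error in the exponent in \cite{DEH} is $o(\frac1p\log\frac1p)$, and Section~1.6 of that paper raises the possibility of a correction of order $\frac1p\log\log\frac1p$. Theorem~\ref{thm:drop} leaves no room for one. The fourth term of Theorem~\ref{thm:five} agrees with the conditional expansion suggested there; the fifth differs from it by the summand $8\log\Lambda$.

\subsection{About the proofs}

For part (a) we follow the growth scenario of \cite{DE,DEH}, in which a rectangle of height $y$ has width about $\e^{3py}/(3p)$. The real work is part (b). Its counterpart occupies Sections~3--6 of \cite{DEH}, and combines a classification of the sets that carry infection across a row, a decorrelation estimate, good and bad hierarchies as in \cite{GHM}, the BK inequality, and a variational principle. We use three observations instead.

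First, we record the reason for an infection in a ternary tree, a \emph{history}, whose branches may overlap freely. Comparing the earliest infections in two adjacent rows of a history produces a pair of sites of $\cS$. These pairs form a \emph{ladder}, and a direct count of ladders shows that crossing a row of length $w\gg1/p$ costs a factor of about $8p^2w$.

Second, we cut the history at prescribed widths. A smallest sub-history of width at least $w$ has three branches, all narrower than $w$, and together they cover its rows. All these rows can therefore be charged at width $w$, whatever the heights of the branches. This is why one chain of nested rectangles is enough.

Third, the widths form a nearly geometric progression. Summation by parts then splits the cost of a chain into terms that each involve a single height, and each term is minimised by the inequality $v-\log v\ge1$.

Several ingredients are borrowed. Tracing an infection back to its causes is a standard device; compare \cite{Toom,BBM}. Extracting a piece of prescribed size is the idea of Aizenman and Lebowitz \cite{AL}, and Gravner and Holroyd \cite{GH} summed over single sequences of rectangles for a local model. The eight shapes of pairs, the recursion for empty columns, and the removal of the columns used for vertical growth all appear in \cite{DE,DEH}. Our count of ladders extends the count of paths of pairs in \cite[Section~3.1]{DEH}, which covers the case where the process need not create any of the pairs.

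\subsection{Notation and tools}

We write $\ell:=\log\frac1p$ and assume throughout that $p$ is sufficiently small. Implicit constants are absolute. A site or set contained in $\cS$ is \emph{occupied}, and a set that misses $\cS$ is \emph{empty}. A rectangle has \emph{dimensions} $(x,y)$ if it has $x$ columns and $y$ rows. Row $j$ is $\ZZ\times\{j\}$.

Let $\cN^{\uparrow}:=\cN\setminus\{(0,-1)\}$ and $\cN^{\downarrow}:=\cN\setminus\{(0,1)\}$. An \emph{$\uparrow$-pair at level $j$} is a two-element subset of $z+\cN^{\uparrow}$ for some $z$ in row $j$. A \emph{$\downarrow$-pair at level $j$} is a two-element subset of $z+\cN^{\downarrow}$ for some $z$ in row $j+1$. Both lie in rows $j$ and $j+1$. For each direction and level there are eight pairs up to horizontal translation: four in the row of $z$, at distances $1,2,3,4$, and four with a site in each row, at horizontal offsets $\pm1,\pm2$. In particular, a given pair meets at most $8\cdot2\cdot2=32$ pairs of a given direction and level.

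We quote only two results, both for part (a). \emph{Harris's inequality} \cite{Har} says that $\Pp(E\cap F)\ge\Pp(E)\Pp(F)$ for increasing events $E$ and $F$. \emph{Janson's inequality} \cite[Theorem~8.1.1]{AS} says that, for a finite family of finite sets $P$ of sites, the probability that none is occupied is at most $\e^{-\mu+\Delta/2}$. Here $\mu=\sum_P p^{|P|}$, and $\Delta=\sum p^{|P\cup P'|}$ is summed over ordered pairs of distinct intersecting members.

\subsection{The structure of the paper}

Section~\ref{sec:lower} proves Theorem~\ref{thm:drop}(a). Section~\ref{sec:vert} introduces histories and ladders, Section~\ref{sec:both} bounds the probability of one step of a chain, and Section~\ref{sec:upper} proves Theorem~\ref{thm:drop}(b). The critical probability is computed in Section~\ref{sec:pc}.

\section{The lower bound of Theorem~\ref{thm:drop}}\label{sec:lower}

We grow a rectangle one column or one row at a time.

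\begin{lemma}\label{lem:grow}
Suppose that $[x]\times[k]$ is infected, where $x\ge4$.
\begin{enumerate}
\item[(a)] An occupied site in $[x+1,x+3]\times[k]$ causes $\{x+1\}\times[k]$ to become infected. Such a site exists with probability at least $1-\e^{-3pk}$.
\item[(b)] An occupied pair in $z+\cN^\uparrow$, with $z\in[3,x-2]\times\{k+1\}$, causes $[x]\times\{k+1\}$ to become infected. Such a pair exists with probability at least
\[
1-\exp\big(-8(1-16p)p^2(x-4)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every site of the new column has two infected neighbours on its left. So the one in the row of the occupied site gets infected, and the infection then runs along the column. The probability is $1-(1-p)^{3k}$.

(b) The site $z$ gets infected, and it has an occupied horizontal neighbour. If that neighbour is at distance two, the site between them gets infected too. Two adjacent infected sites next to an infected row spread along their own row. For the probability, apply Janson's inequality to $8(x-4)$ distinct pairs, one for each shape and each $z$. Then $\mu=8p^2(x-4)$ and $\Delta\le32p\mu$.
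\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}(a)]
Let $\gamma(t):=-\log(1-\e^{-t})=\sum_{j\ge1}\e^{-jt}/j$. This function is decreasing and integrable, so $\sum_{k\ge1}\gamma(3pk)=O(1/p)$. For $s,t>0$ we have
\begin{equation}\label{eq:gamma}
\e^t\gamma(t)\le1+\gamma(t),\qquad \e^s\gamma(s+t)\le\gamma(t),\qquad \gamma(t)\le t-\log t,
\end{equation}
the first two by the series and the third because $\e^t-1\ge t$.

Put $K:=\lceil\ell/(3p)\rceil$, so that $1/p\le\e^{3pK}\le2/p$, and let
\[
d_k:=\big\lceil\e^{3p\min\{k,K\}}\big\rceil,\qquad x_k:=4+d_1+\dots+d_k,\qquad x_0:=4 .
\]
We ask that $[4]\times[1]$ be occupied. For $k=1,\dots,m$, we ask for the events of Lemma~\ref{lem:grow} that extend $[x_{k-1}]\times[k]$ to $[x_k]\times[k]$ and then to $[x_k]\times[k+1]$. All these events are increasing, and they involve only sites of $[m^2]^2$ because $x_m=O(m/p)$. By Harris's inequality they all hold with probability at least $p^4\exp(-\sum_{k=1}^m c_k)$, where
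\[
c_k:=d_k\gamma(3pk)+\gamma(\nu_k),\qquad \nu_k:=8(1-16p)p^2(x_k-4).
\]

For $k\le K$ we have $d_k\le\e^{3pk}+1$ and $\nu_k\ge\frac{8p}{3}(1-16p)(\e^{3pk}-1)$. Using this lower bound in place of $\nu_k$, we get from \eqref{eq:gamma} that
\[
c_k\le a-3pk+3\gamma(3pk)+3p\,\e^{3pk}+O(p).
\]
For $k=K+j>K$ we have $d_k\le2\e^{3pK}$ and $\nu_k\ge3pj$, so $c_k\le3\gamma(3pj)$. Therefore
\[
\sum_{k=1}^m c_k\le aK-\tfrac32pK^2+O(1/p)\le\frac{a^2}{6p}+O(1/p).\qedhere
\]
\end{proof}

\section{An upper bound on the probability of vertical growth}\label{sec:vert}

\subsection{Histories contain ladders}

\begin{defn}
A \emph{history} is a finite rooted tree whose vertices are labelled by sites, with repetitions allowed, such that
\begin{itemize}
\item every leaf is labelled by an occupied site (a lone root counts as a leaf);
\item every other vertex has exactly three children, labelled by three distinct neighbours of its own label.
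\end{itemize}
Its \emph{box} is the smallest rectangle containing all the labels. A vertex and its descendants form a \emph{sub-history}, and the \emph{size} of the vertex is the number of vertices in it. The \emph{branches} of a history are the sub-histories at the children of the root.
\end{defn}

\begin{defn}
Let $Q$ be a rectangle with rows $c,\dots,d$. A \emph{ladder} in $Q$ is a choice, for each $c\le j<d$, of a direction $\sigma_j\in\{\uparrow,\downarrow\}$ and a $\sigma_j$-pair $P_j\subset Q$ at level $j$, such that
\begin{equation}\label{eq:ladder}
|P_{j-1}\cap P_j|=1\qquad\text{whenever}\qquad(\sigma_{j-1},\sigma_j)=(\downarrow,\uparrow).
\end{equation}
Its \emph{support} is $W=\bigcup_jP_j$, and the ladder is \emph{occupied} if $W\subset\cS$.
\end{defn}

A ladder in $Q$ restricts to a ladder in any rectangle formed by consecutive rows of $Q$.

\begin{lemma}\label{lem:hist}
Let $Q$ be the box of a history. Then $Q$ contains an occupied ladder, and no three consecutive columns of $Q$ are all empty.
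\end{lemma}

\begin{proof}
Along an edge of the tree, the label moves by at most one row or at most two columns.

For each row $j$, let $t_j$ be the smallest size of a non-leaf vertex labelled in that row, with $t_j=\infty$ if there is none. If $t_j<\infty$, fix such a vertex and list the labels of its children from bottom to top as $z_j^-,z_j^0,z_j^+$, breaking ties arbitrarily. A site has only one neighbour above it and one below it, so $z_j^0$ lies in row $j$.

Let $j$ and $j+1$ be rows of $Q$. Some edge of the tree joins them, so $\min\{t_j,t_{j+1}\}<\infty$. Set
\[
(\sigma_j,P_j):=
\begin{cases}
\big(\uparrow,\{z_j^0,z_j^+\}\big)&\text{if }t_j\le t_{j+1},\\[2pt]
\big(\downarrow,\{z_{j+1}^-,z_{j+1}^0\}\big)&\text{if }t_j>t_{j+1}.
\end{cases}
\]
Then $P_j$ is a $\sigma_j$-pair at level $j$. Its sites label two vertices in rows $j$ and $j+1$ whose sizes are less than $\min\{t_j,t_{j+1}\}$. These vertices must be leaves, so $P_j$ is occupied. If $(\sigma_{j-1},\sigma_j)=(\downarrow,\uparrow)$, then $P_{j-1}\cap P_j=\{z_j^0\}$, which gives \eqref{eq:ladder}.

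Any three consecutive columns of $Q$ contain a label. Take a vertex of smallest size labelled there. Its label has at most two neighbours outside the three columns, so if it had children, one of them would also be labelled there. Hence it is a leaf.
\end{proof}

\subsection{Counting ladders}

\begin{lemma}\label{lem:count}
Let $\rho\ge4$, and let $Q$ be a rectangle of height $h$ and width at most $(\rho-2)^2/p$. Then, summing over all ladders in $Q$,
\[
\sum p^{|W|}\le p^{-1}(8p\rho^2)^h .
\]
\end{lemma}

\begin{proof}
We may assume that $h\ge2$. Put $b:=8p(\rho-2)^2$ and $\delta:=2/(\rho-2)\le1$, so that $b\delta^2=32p$ and $b(1+\delta)^2=8p\rho^2$.

Consecutive pairs of a ladder are distinct. Indeed, if $\sigma_{j-1}={\uparrow}$ then $P_{j-1}$ has a site in row $j-1$, if $\sigma_j={\downarrow}$ then $P_j$ has a site in row $j+1$, and the remaining case is \eqref{eq:ladder}. Non-consecutive pairs lie in different rows.

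Fix the directions and choose the pairs from the bottom up. There are at most $8(\rho-2)^2/p$ choices of $P_j$ that miss the previous pair, each adding two sites to $W$, for a total weight of at most $b$. There are at most $32$ choices that meet it, each adding one site, for a total weight of at most $b\delta^2$. So each level contributes a factor of at most $b(1+\delta)$. By \eqref{eq:ladder}, a level at which the direction changes from $\downarrow$ to $\uparrow$ contributes at most $b\delta^2$.

If the direction changes $r$ times, at least $(r-1)/2$ of the changes are of this kind. The ladders with these directions thus have total weight at most $(b(1+\delta))^{h-1}\delta^{r-1}$. The sum of $\delta^r$ over all sequences of directions is $2(1+\delta)^{h-2}$. Hence
\[
\sum p^{|W|}\le\frac2\delta\big(b(1+\delta)^2\big)^{h-1}\le\rho\,(8p\rho^2)^{h-1}\le p^{-1}(8p\rho^2)^h.\qedhere
\]
\end{proof}

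\section{The probability of growing in both directions}\label{sec:both}

Let $R'\subset R$ be rectangles, where we allow $R'=\varnothing$, with dimensions $(0,0)$. For $\rho\ge4$, let $E_\rho(R',R)$ be the event that both of the following hold.
\begin{enumerate}
\item[(i)] There are at most six subrectangles of $R$, called \emph{blocks}, whose rows partition the rows of $R$ that miss $R'$. Each block has width at most $(\rho-2)^2/p$ and contains an occupied ladder.
\item[(ii)] Among the columns of $R$ that miss $R'$, no three consecutive ones are all empty.
\end{enumerate}
This event depends only on $\cS\cap(R\setminus R')$. The cost of a column of height $y$ will be
\[
\phi(y):=(1-u)u^3,\qquad\text{where}\quad u:=\min\{\tfrac12,(1-p)^y\}.
\]
Note that $\phi$ is non-increasing, and that $\phi(y)\le\min\{\frac1{16},\e^{-3py}\}$.

\begin{lemma}\label{lem:step}
Let $R'$ and $R$ have dimensions $(x-s,y-t)$ and $(x,y)$, where $x\le p^{-2}$. Then
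\[
\Pp\big(E_\rho(R',R)\big)\le(y/p)^{31}\,(8p\rho^2)^t\,\e^{-(s-6t)\phi(y)}.
\]
\end{lemma}

\begin{proof}
We first show that $k$ consecutive columns of height $y$ contain no three consecutive empty ones with probability at most $\e^{-(k-2)\phi(y)}$. By monotonicity we may suppose that each column is empty with probability exactly $u$. Call the resulting probability $\alpha_k$. Then $\alpha_3=1-u^3\le1-\phi(y)$. For $k\ge4$, the probability that the first empty triple ends at column $k$ is
\[
\alpha_{k-1}-\alpha_k=\alpha_{k-4}(1-u)u^3\ge\alpha_{k-1}\phi(y).
\]
The bound follows by induction, and it is trivial for $k\le2$.

Now fix the blocks and a ladder in each, and let $W$ be the union of the supports. These are disjoint, and $|W|\le2t$. The $s$ columns in (ii) form at most two intervals. Deleting those that meet $W$ leaves at most $2t+2$ intervals, of total length at least $s-2t$. Their contents are independent of each other and of the event $\{W\subset\cS\}$. Hence
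\[
\Pp\big(W\subset\cS\text{ and (ii) holds}\big)\le p^{|W|}\,\e^{-(s-2t-2(2t+2))\phi(y)}\le2p^{|W|}\,\e^{-(s-6t)\phi(y)}.
\]
By Lemma~\ref{lem:count}, the sum of $p^{|W|}$ over the ladders is at most $p^{-6}(8p\rho^2)^t$. Since $R$ has at most $p^{-4}y^2$ subrectangles, there are at most $(1+p^{-4}y^2)^6$ choices of blocks. A union bound completes the proof.
\end{proof}

\section{The upper bound of Theorem~\ref{thm:drop}}\label{sec:upper}

\subsection{Chains of rectangles}

Fix $L\ge p^{-2}$ and put $\vep:=1/\ell$. Define $\rho_i>0$ and $w_i$ by
\[
8p\rho_i^2=\e^{-(i+1)\vep},\qquad w_i:=(\rho_i-2)^2/p,
\]
and let $n$ be the largest integer with $\rho_{n+1}\ge4$. Then $n\le\ell^2$, $n\vep=a+O(1)$, and $1<w_{n+1}<\dots<w_1\le1/(8p^2)$.

\begin{defn}
A \emph{chain} is a sequence of rectangles $[L]^2\supset R_1\supset\dots\supset R_n$, not necessarily distinct, whose dimensions $(x_i,y_i)$ satisfy $w_i\le x_i\le p^{-2}$. We put $R_{n+1}:=\varnothing$. The chain is \emph{present} if $E_{\rho_i}(R_{i+1},R_i)$ occurs for every $1\le i\le n$.
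\end{defn}

\begin{lemma}\label{lem:exist}
If $[L]^2$ is internally filled, then some chain is present.
\end{lemma}

\begin{proof}
A site outside $[L]^2$ has at most two neighbours inside it, so the process started from $\cS\cap[L]^2$ never leaves the square. By induction on the time of infection, every site of $[L]^2$ labels the root of a history with box in $[L]^2$.

Every site of $[L]^2$ also has at least three neighbours in $[L]^2$. So a history with root $(j,1)$, $j<L$, can be made a branch of a history with root $(j+1,1)$, by adding histories for two other neighbours of $(j+1,1)$. Repeating this from $j=1$, we obtain a history $T_0$ whose box lies in $[L]^2$ and has width $L$.

For $i=1,\dots,n$, let $T_i$ be a smallest sub-history of $T_{i-1}$ whose box $R_i$ has width at least $w_i$. As $w_i>1$, the history $T_i$ has three branches. By minimality, their boxes have width less than $w_i$. Each of them contains a neighbour of the root label, so $x_i\le2w_i+3\le p^{-2}$. Thus the $R_i$ form a chain.

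Condition (ii) for $E_{\rho_i}(R_{i+1},R_i)$ holds by Lemma~\ref{lem:hist} applied to $T_i$. For (i), note that every row of $R_i$ contains a label of $T_i$, and that the row of the root also contains the label of one of its children. So the boxes of the three branches cover the rows of $R_i$. The rows that miss $R_{i+1}$ form at most two intervals. Each of these splits into at most three intervals, each consisting of rows of one branch box. The corresponding parts of the branch boxes are the blocks, and they contain occupied ladders by Lemma~\ref{lem:hist} applied to the branches.
\end{proof}

\subsection{The cost of a chain}

The only optimisation we need is in one variable.

\begin{lemma}\label{lem:opt}
For $4\le\rho\le p^{-1/2}$ and $y\ge1$,
\[
3py+3\rho(\rho-2)\phi(y)\ge\log(3\e\rho^2)-O(\rho^{-1/2}).
\]
\end{lemma}

\begin{proof}
If $(1-p)^y\ge\rho^{-1/2}$, then $\phi(y)\ge\frac12\rho^{-3/2}$, and the left side is at least $\frac34\rho^{1/2}$. This exceeds $\log(3\e\rho^2)$ for large $\rho$, and for bounded $\rho$ the error term absorbs the difference.

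Otherwise $u=(1-p)^y<\rho^{-1/2}$, and $py\ge-(1-p)\log u$. Put $B:=3\rho(\rho-2)(1-\rho^{-1/2})$. Applying $v-\log v\ge1$ with $v=Bu^3$, we see that the left side is at least
\[
(1-p)(Bu^3-\log u^3)\ge(1-p)(1+\log B).
\]
This suffices, since $1+\log B=\log(3\e\rho^2)-O(\rho^{-1/2})$ and $p\le\rho^{-2}$.
\end{proof}

\begin{lemma}\label{lem:cost}
Each chain is present with probability at most $(y_1/p)^{31n}\,\e^{-\vep y_1-\Phi+O(1/p)}$.
\end{lemma}

\begin{proof}
The $n$ events depend on disjoint sets of sites. By Lemma~\ref{lem:step}, they all occur with probability at most $(y_1/p)^{31n}\e^{-U-V+Z}$, where, writing $\phi_i:=\phi(y_i)$,
\[
U:=\sum_{i=1}^n(i+1)\vep\,(y_i-y_{i+1}),\qquad V:=\sum_{i=1}^n(x_i-x_{i+1})\phi_i,\qquad Z:=6\sum_{i=1}^n(y_i-y_{i+1})\phi_i .
\]
As $\phi$ is non-increasing, $Z\le6\sum_{y\ge1}\phi(y)\le2/p$. For the same reason $0=:\phi_0\le\phi_1\le\dots\le\phi_n$. Summation by parts gives $U=\vep y_1+\vep\sum_{i=1}^ny_i$ and
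\[
V=\sum_{i=1}^nx_i(\phi_i-\phi_{i-1})\ge\sum_{i=1}^nw_i(\phi_i-\phi_{i-1})\ge\sum_{i=1}^n(w_i-w_{i+1})\phi_i .
\]
Since $\rho_i=\e^{\vep/2}\rho_{i+1}$, we have
\[
p(w_i-w_{i+1})=(\rho_i-\rho_{i+1})(\rho_i+\rho_{i+1}-4)\ge\vep\rho_{i+1}(\rho_{i+1}-2).
\]
Now apply Lemma~\ref{lem:opt} with $y=y_i$ and $\rho=\rho_{i+1}$, for which $\log(3\e\rho^2)=a-(i+2)\vep$:
\[
U+V-\vep y_1\ge\frac{\vep}{3p}\sum_{i=1}^n\Big(a-(i+2)\vep-O\big(\rho_{i+1}^{-1/2}\big)\Big).
\]
The numbers $\rho_{i+1}^{-1/2}$ are at most $\frac12$ and form a geometric progression with ratio $\e^{\vep/4}$, so their sum is $O(1/\vep)$. Using $n\vep^2\le1$ and $n\vep=a+O(1)$, we conclude that
\[
U+V-\vep y_1\ge\frac{a\,n\vep-\frac12(n\vep)^2-O(1)}{3p}=\frac{a^2-(a-n\vep)^2-O(1)}{6p}=\Phi-O(1/p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}(b)]
Consider the chains with $y_1=y$. There are at most $L^2p^{-2}$ choices of $R_1$, and then at most $p^{-4}y^2$ choices of each later rectangle, so at most $L^2(y/p)^{4n}$ chains in all. With $k:=35n$, Lemmas~\ref{lem:exist} and~\ref{lem:cost} give
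\[
\Pp\big([L]^2\text{ is internally filled}\big)\le L^2\,\e^{-\Phi+O(1/p)}\sum_{y\ge1}(y/p)^k\e^{-\vep y}.
\]
Since $y^k\le(2k/\vep)^k\e^{\vep y/2}$, the sum is at most $\frac2\vep\big(\frac{2k}{\vep p}\big)^k=\e^{O(\ell^3)}$, and $\ell^3=o(1/p)$.
\end{proof}

\section{The critical probability: proof of Theorems~\ref{thm:pc} and~\ref{thm:five}}\label{sec:pc}

Let $A=A(L)>0$ solve $A+2\log A=\Lambda+\beta$, and let $C$ be as in Theorem~\ref{thm:drop}. For $c=\pm6(C+1)$, take
\[
p=\frac{A^2+c}{12\log L}.
\]
As $L\to\infty$ we have $a=\beta+\Lambda-\log(A^2+c)=A+O(A^{-2})$. Hence $a^2=A^2+o(1)$, and
\begin{equation}\label{eq:gap}
2\log L-\Phi=\frac{c+o(1)}{6p}=\pm\frac{C+1+o(1)}{p}.
\end{equation}
With the minus sign, Theorem~\ref{thm:drop}(b) shows that the probability of $[L]^2$ being internally filled tends to $0$.

With the plus sign, consider $\lfloor L/m^2\rfloor^2$ disjoint translates of $[m^2]^2$ in $[L]^2$. By Theorem~\ref{thm:drop}(a), each of them independently infects a $2\times m$ rectangle with probability at least $\e^{-\Phi-C/p}$. By \eqref{eq:gap} the expected number of successes tends to infinity, so with high probability there is one. Also with high probability, every vertical segment of $m$ sites in $[L]^2$ contains an occupied site, and every row of $[L]^2$ contains two adjacent occupied sites. Indeed, as $\log L=\Theta(\ell^2/p)$, this fails with probability at most
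\[
L^2(1-p)^m+L(1-p^2)^{\lfloor L/2\rfloor}=o(1).
\]
On these events the $2\times m$ rectangle grows, as in the proof of Lemma~\ref{lem:grow}, first to width $L$ and then to all of $[L]^2$.

Being internally filled is an increasing event, so $p_c(L)$ lies between the two values of $p$ for large $L$. That is,
\[
p_c(L)=\frac{A^2+O(1)}{12\log L}.
\]
It remains to expand $A$. Its defining equation gives $A=\Lambda-2\log\Lambda+O(1)$, whence $\log A=\log\Lambda-2(\log\Lambda)/\Lambda+O(1/\Lambda)$. Substituting this back,
\[
A=\Lambda-2\log\Lambda+\beta+\frac{4\log\Lambda+O(1)}{\Lambda},
\qquad\text{so}\qquad
A^2=(\Lambda-2\log\Lambda+\beta)^2+8\log\Lambda+O(1).
\]
This proves Theorem~\ref{thm:five}. In particular $A^2=\Lambda\big(\Lambda-4\log\Lambda+2\beta+o(1)\big)$, which proves Theorem~\ref{thm:pc}. \qed

\end{document}
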